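\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\M}{{\cal M}}

\title{Electron-Positron Radiative Annihilation into Heavy Hadrons:\\
Timelike Virtual Compton Scattering from Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for $\Lambda_Q$ baryons and ground-state heavy mesons the timelike Compton amplitude $\gamma^*\to h\bar h\gamma$ is fixed by the timelike electromagnetic form factors through first order in $\Lambda_{\rm QCD}/m_Q$, with no expansion in $W^2/s$. The charge asymmetry in $e^+e^-\to h\bar h\gamma$ then needs no hadronic model. We give it in closed form at lowest order in $\alpha_s$.
\end{abstract}

\section{Introduction}

Deeply virtual Compton scattering measures generalized parton distributions at spacelike momentum transfer. Its crossed version, $\gamma^*\to h\bar h\gamma$, occurs in $e^+e^-\to h\bar h\gamma$, where the momentum transfer becomes the squared mass $W^2$ of the hadron pair \cite{LS}. The pair is $C$-even when both photons attach to the hadrons, and $C$-odd when the real photon comes from the beams. The two amplitudes interfere in the charge asymmetry
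\begin{equation}\label{eq:A}
A=\frac{\sigma-\sigma(e^+\leftrightarrow e^-)}{\sigma+\sigma(e^+\leftrightarrow e^-)}
=\frac{2\,{\rm Re}\,[\M^\dagger(C=+)\,\M(C=-)]}{|\M(C=+)|^2+|\M(C=-)|^2}\,.
\end{equation}

Refs.~\cite{ABCM,Muk} estimated $A$ for protons by multiplying the QED amplitude with one form factor, modeled as $|R_V|=\frac43F_1$. The asymmetry has since been measured for muons and pions \cite{BaBar}, and kinematical power corrections have been calculated for meson pairs \cite{PS}. The most complete treatment of baryons \cite{HPS} keeps all four leading-twist chiral-even generalized distribution amplitudes at lowest order in $\alpha_s$. These QCD calculations expand in $W^2/s$, and they need a model for the size, angular dependence and phase of the $C$-even amplitude.

We remove both restrictions for hadrons that contain a heavy quark $Q$ of mass $m$ and charge $e_Q$. The Compton amplitudes of $\Lambda_Q$ baryons and of pseudoscalar and vector mesons will be expressed through the timelike form factors at the same $W$. It will follow that the asymmetry, summed over spin multiplets, equals that of free quarks with the same $W$ and the same angles.

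The expansion parameter is $\Lambda/m$, with $\Lambda$ a hadronic scale. We hold $W/m$, $s/m^2$ and the angles fixed, so the photon is hard and the pair is well above threshold. We omit the term in which both photons attach to light quarks and gluons create the heavy pair; it starts at order $\alpha_s^2$ at leading power. For the rest of the amplitude, averaged over light flavors in the SU(3) limit, our relations hold to all orders in $\alpha_s$, with corrections of order $\Lambda^2/m^2$. For a single light flavor there is a further correction of order $\alpha_s\Lambda/m$. The results do not apply to protons.

Our tool is heavy quark effective theory (HQET) \cite{HQET,Neubert}. As usual, its matching and power counting are understood order by order in perturbation theory, while the soft matrix elements are constrained only by symmetry. HQET was applied to timelike form factors in Ref.~\cite{FG} and, at leading power, to meson pair production by two real photons in Ref.~\cite{CS}. The $1/m$ corrections to one-current form factors are those of Refs.~\cite{Luke,GGW}. What is new here, to our knowledge, is that the same corrections determine the virtual Compton amplitude and the asymmetry.

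\section{Cross section and Quark Amplitude}

We consider, at lowest order in $\alpha$ and for massless electrons,
\begin{equation}
e^-(l_1)+e^+(l_2)\to h(p_h)+\bar h(p_{\bar h})+\gamma(k),
\end{equation}
where $h$ contains $Q$. Let $q=l_1+l_2$, $s=q^2$, $P=p_h+p_{\bar h}$ and $W^2=P^2$. The cross section is \cite{LS}
\begin{equation}
d\sigma=\frac{\beta_hW(s-W^2)}{64(2\pi)^5s^2}\,|\M|^2\,dW\,d\Omega^*d\Omega ,
\end{equation}
with $\beta_h=2|\bm p_h|/W$ in the pair rest frame. The prefactor cancels in $A$.

Take the $z$ axis along the photon. In the $e^+e^-$ frame the electron moves along $(S,0,c)$, with $S^2+c^2=1$. In the pair frame, reached by a boost along $z$, the hadron $h$ moves along the unit vector $\bm n$ and the photon energy is $\omega=(s-W^2)/2W$. We use
\begin{equation}
\rho=\frac{W}{\sqrt s},\quad a=\frac{1+\rho^2}{1-\rho^2},\quad b=\frac{2\rho}{1-\rho^2},\quad
r=\frac{2m}{W},\quad \beta=\sqrt{1-r^2},\quad \bm\beta=\beta\bm n ,
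\end{equation}
so that $a^2-b^2=1$. Note that $\beta$ is the velocity of a free quark in a pair of mass $W$. It is larger than $\beta_h$.

We first need the amplitude for free quarks with momenta $p_1+p_2=P$ along $\pm\bm n$. Their Dirac bilinears are $2\times2$ matrices between two-component spinors:
\begin{gather}
\bar u\gamma^0v=0,\qquad \bar u\bm\gamma v=W\bm V,\qquad \bar u\sla k\gamma_5v=W\omega\,U,\nonumber\\
\bm V=\bm\sigma-(1-r)\,\bm n\,\sigma_n,\qquad U=r+i(\bm\beta\times\bm\sigma)_z ,
\end{gather}
where $\sigma_n=\bm\sigma\cdot\bm n$. Write $J^\mu=\bar u\gamma^\mu v$. For electron chirality $\eta=\pm1$, the lepton current in the $e^+e^-$ frame is $j^\mu=\sqrt s\,(0,\hat{\bm\jmath})$ with $\hat{\bm\jmath}=(c,i\eta,-S)$. For photon polarization $\bm\epsilon=\hat{\bm x},\hat{\bm y}$ the tree amplitude is $e^3(e_QL/W^2-e_Q^2T/s)$, with
\begin{align}
L&=-\bar v_e\left[\frac{\sla J\,(2l_1\!\cdot\epsilon-\sla k\sla\epsilon)}{2l_1\!\cdot k}
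-\frac{(2l_2\!\cdot\epsilon-\sla\epsilon\sla k)\,\sla J}{2l_2\!\cdot k}\right]u_e,\nonumber\\
T&=\bar u\left[\frac{(2p_1\!\cdot\epsilon+\sla\epsilon\sla k)\,\sla j}{2p_1\!\cdot k}
-\frac{\sla j\,(2p_2\!\cdot\epsilon+\sla k\sla\epsilon)}{2p_2\!\cdot k}\right]v .
\end{align}
Here $2l_{1,2}\cdot k=\frac12(s-W^2)(1\mp c)$ and $2p_{1,2}\cdot k=W\omega(1\mp\beta_z)$.

Gauge invariance lets us shift $j$ by a multiple of $q$, and $J$ by a multiple of $P$, so that each is its $xy$ part plus a multiple of $k$. In the pair frame the shifted $j$ has spatial part $\sqrt s\,(c,i\eta,-S/\rho)$. In the shifted $J$ the coefficient of $k$ is $WV_z/\omega$. The multiples of $k$ enter only the terms with $l_i\cdot\epsilon$ or $p_i\cdot\epsilon$. For a vector $t$ in the $xy$ plane we use
$\sla k\sla\epsilon\sla t=-(\bm\epsilon\cdot\bm t)\sla k+i(\bm\epsilon\times\bm t)_z\sla k\gamma_5$.
This gives
\begin{equation}\label{eq:LT}
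L=\frac{2W}{S}\,\bm\lambda_\epsilon\cdot\bm V,\qquad
T=\frac{2\sqrt s}{1-\beta_z^2}\,(\bm\tau_\epsilon\cdot\bm V+u_\epsilon U),
\end{equation}
where
\begin{gather}
\bm\lambda_x=(-ac,-i\eta a,bS),\quad \bm\lambda_y=(-i\eta,c,0),\quad u_x=\eta,\quad u_y=ic,\nonumber\\
\bm\tau_\epsilon=(\bm\beta\cdot\bm\epsilon)\,\bm g-\beta_z(\hat{\bm\jmath}\cdot\bm\epsilon)\,\hat{\bm z},\qquad
\bm g=\big((a-1)c,\ i\eta(a-1),\ -bS\big).
\end{gather}
Apart from an overall factor $2e^3e_Q/(WS)$, the amplitude is the matrix
\begin{equation}\label{eq:H}
H=\bm\lambda_\epsilon\cdot\bm V-\kappa\,(\bm\tau_\epsilon\cdot\bm V+u_\epsilon U),\qquad
\kappa=\frac{e_Q\rho S}{1-\beta_z^2}.
\end{equation}

Beyond lowest order, $H$ denotes the same on-shell amplitude with its virtual QCD corrections. Its infrared poles form a factor that depends on neither the spins nor the angles and is common to both terms. We divide this factor out. The one-loop term can be taken from the muon amplitudes of Ref.~\cite{NLO}, by keeping the corrections on the muon line and replacing $\alpha$ by $C_F\alpha_s$. We do not evaluate it here.

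\section{Hadronic Amplitude and Form Factors}

Consider first the diagrams in which no photon attaches to a light quark. The heavy line between two photon vertices is off shell by $2p_i\cdot k=O(m^2)$. In higher orders, a long-distance region must correspond to classical propagation of on-shell particles \cite{CN}. An on-shell quark cannot emit a hard real photon, and energetic particles that leave a vertex with different velocities do not meet again. Partons collinear to the photon could couple to it only through a heavy-quark loop, which costs $1/m^4$. Only soft partons remain, so the amplitude matches onto local HQET operators, as a single current does.

Let $\psi^\dagger$ and $\chi$ be the two-component fields that create $Q$ and $\bar Q$ with the hadron velocities $v_1$ and $v_2$. The operators of dimension three are $\psi^\dagger\Gamma\chi$, with $\Gamma$ a $2\times2$ matrix. Those of dimension four are $(D^\mu\psi)^\dagger\Gamma\chi$ and $\psi^\dagger\Gamma D^\mu\chi$. Gluon field strengths first appear at dimension five, and light quark fields at dimension six. No term is linear in a light quark mass, since that would need the trace of an odd number of Dirac matrices.

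The sum of the two dimension-four operators is a total derivative. In a matrix element it is proportional to the known momentum $P-m(v_1+v_2)$ times the dimension-three operator. The equations of motion $v_1\cdot D\psi=v_2\cdot D\chi=0$ remove one more component of each operator. Since $v_1$ and $v_2$ are linearly independent, all components in their plane are thereby reduced to $\psi^\dagger\Gamma\chi$. The only new operator is $\psi^\dagger\Gamma D^i_\perp\chi$, where from now on $\perp$ means transverse to $\bm n$.

To find the coefficients, match on a free quark pair with the same total momentum $P$ and with direction $\bm n'$. On-shell loops in the effective theory are scaleless. For $\bm n'=\bm n$ the new operator has no matrix element, so the coefficient of $\psi^\dagger\Gamma\chi$ is $H$, taken at the hadronic $W$ and $\bm n$. Expanding in $\bm n'-\bm n$ shows that the coefficient of the new operator is proportional to $\nabla^iH$, up to a common Wigner rotation of the two spins. Here $\nabla^i$ is the gradient on the unit sphere, $\nabla^in^j=\delta^{ij}-n^in^j$. This step is a form of reparametrization invariance \cite{LM}, and it holds at every order in $\alpha_s$.

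The other $1/m$ terms are insertions of the HQET Lagrangian. The kinetic operator does not act on the heavy spins. The chromomagnetic operator multiplies $H$ by $\sigma^j$ from the left on the quark line, and from the right on the antiquark line. Label the final state by the two heavy spins and by the state $\nu$ of the light degrees of freedom. As a matrix in the heavy spins, the amplitude is then
\begin{equation}\label{eq:master}
\M_\nu=z_\nu H+y^i_\nu\,\nabla^iH+x^j_\nu\,\sigma^jH+\bar x^j_\nu\,H\sigma^j+O(\Lambda^2/m^2).
\end{equation}
The coefficients $y,x,\bar x$ are of order $\Lambda/m$ relative to $z$, and the Wigner rotation is included in $x,\bar x$. They are complex and contain all final-state interactions. They know nothing of $s$ or of the photon, and are therefore the same for the $C$-even and $C$-odd amplitudes.

Now let exactly one photon attach to a light quark. The $u,d,s$ current is a pure flavor octet, whereas Eq.~(\ref{eq:master}) is a singlet. In the SU(3) limit this term vanishes in the flavor-averaged amplitude, and it does not interfere with Eq.~(\ref{eq:master}) in the flavor-summed cross section. To control its square, and single flavors, we also need its size.

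If the photon on the light quark is the virtual one, the term is local and has dimension six. If it is the real one, its momentum must be brought from the hard vertex by energetic partons moving along $k$. We use soft-collinear power counting \cite{SCET}, as for color-suppressed $B$ decays \cite{MPS}. Each energetic field counts as $(\Lambda/m)^{1/2}$, and so does the photon field in the local term. At least one such parton field is needed, because the collinear Wilson lines of a color-singlet pair cancel.

A single energetic gluon must lose its color to soft fields, which the leading eikonal couplings cannot accomplish. Each insertion of the first subleading Lagrangian costs $(\Lambda/m)^{1/2}$, and one insertion is not enough. A soft quark field must be paired with a second one. A soft transverse gluon field changes $J_z$ by one unit, so it cannot connect two states of helicity $\pm1$.

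Two energetic partons cost one extra factor $(\Lambda/m)^{1/2}$. Since chirality is conserved they have $J_z=0,\pm2$, and they need a second such factor to become a photon. In either case the octet term is at most of relative order $\alpha_s\Lambda/m$, and its square is of second order.

We can now evaluate Eq.~(\ref{eq:master}). In a $\Lambda_Q$ baryon, and in its SU(3) partners, the light degrees of freedom have spin zero. Then $y^i$ is a transverse vector and $x^j,\bar x^j$ are axial vectors, all built from $\bm n$ alone. They must vanish, and $\M=zH$. For a baryon of mass $M$ the electromagnetic current is $W[G_M\bm\sigma_\perp+(2M/W)G_E\,\bm n\,\sigma_n]$. Equating it to $e_QzW\bm V$ eliminates $z$:
\begin{equation}\label{eq:baryon}
\M(C=+)=-\frac{e^3e_Q}{s}\,G_M(W^2)\,T,\qquad \frac{G_E}{G_M}=\frac mM .
\end{equation}
The second relation is the known result of Ref.~\cite{GGW}, which checks the reduction above. The first gives all twelve Compton helicity amplitudes, with their phases, in terms of $G_M$. The quark mass in $T$ can itself be read off from $G_E/G_M$. In higher orders $e_Qz$ is $G_M$ divided by the magnetic quark vertex, and $T$ includes its loop corrections.

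For mesons the light quark pair also has a $2\times2$ spin matrix. We write a term of the amplitude as $X\otimes Y$, heavy times light. It contributes $\frac12\tr(\Phi_1X\Phi_2Y)$ to a given channel, where $\Phi=1$ for a pseudoscalar and $\Phi=\bm\sigma\cdot\bm e^*$ for a vector meson of polarization $\bm e$.

In a quark-antiquark matrix, $1$ is a pseudoscalar and $\bm\sigma$ is a polar vector. Thus $z\propto\sigma_n$ and $y^i\propto\sigma^i_\perp$, while $x^j$ and $\bar x^j$ are combinations of $n^j1$ and $(\bm n\times\bm\sigma)^j$. Charge conjugation reverses matrix products and the signs of $\bm\sigma$ and $\bm n$. It therefore relates $\bar x$ to $x$, and leaves
\begin{equation}\label{eq:meson}
\M=z_0\,H\otimes\sigma_n+z_1\nabla^iH\otimes\sigma^i+\frac{z_2}{2}\{\sigma_n,H\}\otimes1
+\frac{z_3}{2i}[\sigma^j,H]\otimes(\bm n\times\bm\sigma)^j .
\end{equation}
The four coefficients correspond to the four independent functions of Ref.~\cite{Luke}.

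The form factors are obtained by setting $H=\bm\lambda\cdot\bm V$ with constant $\bm\lambda$. Then $\nabla^iH=-(1-r)(\lambda^i_\perp\sigma_n+\lambda_n\sigma^i_\perp)$, and Eq.~(\ref{eq:meson}) becomes
\begin{equation}
f_1\,\bm\lambda_\perp\!\cdot\bm\sigma\otimes\sigma_n+f_3\,\sigma_n\otimes\bm\lambda_\perp\!\cdot\bm\sigma
+\lambda_n\left(f_2\,\sigma_n\otimes\sigma_n+f_4\,\sigma^i_\perp\otimes\sigma^i_\perp+f_5\,1\otimes1\right),
\end{equation}
with
\begin{gather}
f_1=z_0,\qquad f_2=rz_0,\qquad f_5=rz_2,\nonumber\\
f_3=-(1-r)z_1-z_3,\qquad f_4=-(1-r)z_1+rz_3 .
\end{gather}
Denote a pseudoscalar by $P$, and a longitudinal or transverse vector meson by $L$ or $T$. The traces give the five helicity form factors
\begin{gather}
F_{PP}=f_2+2f_4+f_5,\qquad F_{LL}=f_2-2f_4+f_5,\qquad F_{TT}=f_2-f_5,\nonumber\\
F_{PT}=f_1-f_3,\qquad F_{LT}=f_1+f_3 .
\end{gather}
They multiply $\lambda_n$, $\lambda_n$, $-\lambda_n\,\bm e_1^*\cdot\bm e_2^*$, $i(\bm\lambda\times\bm e^*)\cdot\bm n$ and $\bm\lambda\cdot\bm e^*$, respectively. This system can be inverted:
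\begin{gather}
f_{1,3}=\tfrac12(F_{LT}\pm F_{PT}),\quad f_{2,5}=\tfrac14(F_{PP}+F_{LL}\pm2F_{TT}),\quad f_4=\tfrac14(F_{PP}-F_{LL}),\nonumber\\
z_0=f_1,\quad z_1=-\frac{f_4+rf_3}{1-r^2},\quad z_2=\frac{f_5}{r},\quad z_3=\frac{f_4-f_3}{1+r},\quad r=\frac{f_2}{f_1}.
\label{eq:inv}
\end{gather}
In higher orders the quark vertex is $g_T\bm\sigma_\perp+g_L\bm n\sigma_n$, and Eq.~(\ref{eq:inv}) holds with $r\to g_L/g_T$ and $z_i\to g_Tz_i$.

Equations (\ref{eq:H}), (\ref{eq:meson}) and (\ref{eq:inv}) determine every Compton amplitude for $D\bar D$, $D\bar D^*$ and $D^*\bar D^*$ from the form factors of $e^+e^-\to D^{(*)}\bar D^{(*)}$ at energy $W$. The same holds for $B$ mesons.

\section{Asymmetry}

Sum the cross section over the members of any two heavy-quark spin multiplets, ground state or excited, for which $Z=\sum_\nu|z_\nu|^2$ is nonzero at leading power. Hyperfine splittings change the velocities only at order $\Lambda^2/m^2$. The sum is therefore a trace over the heavy spins and a sum over $\nu$, as in the leading-order spin sums of Ref.~\cite{IW}.

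By Eq.~(\ref{eq:master}), the first-order terms not contained in $Z$ are proportional to
\begin{equation}
\sum_\nu z_\nu^*y^i_\nu,\qquad \sum_\nu z_\nu^*x^j_\nu,\qquad \sum_\nu z_\nu^*\bar x^j_\nu .
\end{equation}
These sums are invariant under rotations about $\bm n$ and under reflections in planes containing $\bm n$. The rotations force all transverse components to vanish. The reflections reverse the longitudinal component of an axial vector, so that vanishes too. Hence $\sum_\nu\tr\M_\nu\M_\nu^\dagger=Z\tr HH^\dagger$ through first order. The factor $Z$ is unchanged by $e^+\leftrightarrow e^-$ and cancels in Eq.~(\ref{eq:A}), which leaves
\begin{equation}\label{eq:dual}
A_{\rm hadrons}(s,W,{\rm angles})=A_{\rm quarks}(s,W,{\rm angles})+O(\Lambda^2/m^2).
\end{equation}
The right side is calculated from $H$ alone, with virtual corrections only, and it is infrared finite. For $\Lambda_Q$ baryons no spin sum is needed, so all polarization asymmetries also equal those of the quarks.

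At lowest order in $\alpha_s$ we use
\begin{equation}
\tfrac12\tr V_iV_j=\delta_{ij}-\beta_i\beta_j,\quad
\tfrac12\tr UV_i=i(\hat{\bm z}\times\bm\beta)_i,\quad
\tfrac12\tr UU^\dagger=1-\beta_z^2 .
\end{equation}
With $R=bS\beta_z-ac\beta_x$, the scalar products needed are
\begin{gather}
\bm\lambda_x\cdot\bm\beta=R-i\eta a\beta_y,\qquad \bm\lambda_y\cdot\bm\beta=c\beta_y-i\eta\beta_x,\nonumber\\
\bm g\cdot\bm\beta=-R-c\beta_x+i\eta(a-1)\beta_y .
\end{gather}
Summing over $\bm\epsilon$ gives $\frac12\sum\tr HH^\dagger=B+2\kappa I+\kappa^2F$ for either $\eta$, where
\begin{align}
B&=2a^2+2c^2-R^2-\beta_x^2-(a^2+c^2)\beta_y^2,\nonumber\\
I&=\beta_xB-r^2(\beta_x-cR),\\
F&=(\beta_x^2+\beta_y^2)B+r^2\big[(1+c^2)(r^2+2\beta_z^2)+2bSc\,\beta_x\beta_z\nonumber\\
&\hspace{12em}-2(a-1)(c^2\beta_x^2+\beta_y^2)\big].\nonumber
\end{align}
This is the QED result for massive fermions \cite{BGG}; in particular, $I$ agrees with Eq.~(A3) of Ref.~\cite{KR}. Exchanging the beams reverses $c$, $\beta_x$ and $\beta_y$, which changes only the sign of $I$. The hadronic asymmetry is thus
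\begin{equation}\label{eq:closed}
A=\frac{2\kappa I}{B+\kappa^2F}\,.
\end{equation}
It is exact in $W^2/s$ and $m^2/s$, and its only parameter is $m$.

For a photon at right angles to the beams and $\bm n=\hat{\bm x}$, Eq.~(\ref{eq:closed}) reduces to
\begin{equation}\label{eq:90}
A=\frac{2e_Q\rho\beta\,(2a^2-1)}{2a^2-\beta^2+e_Q^2\rho^2(1+2b^2\beta^2)}\,.
\end{equation}
For charm at the $B$-factory energy $s=112$ GeV$^2$, its values are
\begin{center}
\begin{tabular}{l|ccc}
$W$ (GeV)&6&7&8\\ \hline
$A$, with $m=1.5$ GeV&0.57&0.68&0.76\\
$A$, with $m$ replaced by $M_{\Lambda_c}$&0.42&0.58&0.70
\end{tabular}
\end{center}
The last row is what a pointlike baryon of charge $e_Q$ would give. The difference between the rows is the $1/m$ effect. It is sizable, which also warns that second-order terms may matter for charm.

A single meson channel has further $1/m$ terms, and Eq.~(\ref{eq:inv}) fixes them. For $D\bar D$, write $H=\bm w\cdot\bm V-\kappa u_\epsilon U$ with $\bm w=\bm\lambda_\epsilon-\kappa\bm\tau_\epsilon$. The $U$ term drops out of the trace, since its vector part is tangent to the sphere and has no divergence. The vector part of $\bm w\cdot\bm V$ has normal component $r\,\bm n\cdot\bm w$ and divergence $\nabla\cdot\bm w-2(1-r)\,\bm n\cdot\bm w$. Equation (\ref{eq:meson}) then gives, to first order,
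\begin{gather}
\M_{D\bar D}=F_{PP}\,(\bm n\cdot\bm w+\Delta\,\nabla\cdot\bm w),\nonumber\\
\Delta=-\frac1{\beta^2}\left[\frac{F_{LT}-F_{PT}}{F_{LT}+F_{PT}}+\frac{F_{PP}-F_{LL}}{F_{PP}+F_{LL}+2F_{TT}}\right].
\label{eq:DD}
\end{gather}
Reversing $\eta$ conjugates $\bm w$, so only ${\rm Re}\,\Delta$ enters the unpolarized asymmetry. To first order it is obtained by replacing each form factor in Eq.~(\ref{eq:DD}) by its modulus. No measurement of phases is needed. At the angles of Eq.~(\ref{eq:90}), for example, $A_{D\bar D}=2e_Q\rho\beta(a-2)\,{\rm Re}\,\Delta$.

Finally we compare with the model of Refs.~\cite{ABCM,Muk}. For $\rho\to0$ the vector $\bm g$ vanishes, and $\bm\tau_\epsilon\cdot\bm V$ becomes the structure that multiplies $R_V$ there. Take its $\bm\sigma_\perp$ part in Eq.~(\ref{eq:baryon}) and divide by the same term for a pointlike fermion of mass $M$ and unit charge. The effective form factor is
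\begin{equation}
R_V=e_Q\,G_M\,\frac{\beta}{\beta_h}\,\frac{1-\beta_h^2n_z^2}{1-\beta^2n_z^2}\,.
\end{equation}
At leading power it is independent of angle, as the model assumes, and it has the phase of $G_M$. At first order it acquires a definite angular dependence.

The formal limit $n_z\to\infty$, which defines the $J=0$ term \cite{fixed}, gives $R_V/G_M=e_Q\beta_h/\beta$. At $W=0$ this equals $e_Q/\langle x\rangle$ with $\langle x\rangle=m/M$, the analog of the estimate behind the factor $4/3$. Above threshold, however, $\beta_h/\beta<1$. In this calculable case the spacelike enhancement of the $J=0$ term does not carry over to timelike $W$.

\section{Summary and Conclusions}

We calculated the timelike virtual Compton amplitude of heavy hadrons through first order in $\Lambda/m$, without a twist expansion. It is fixed by the electromagnetic form factors, through Eq.~(\ref{eq:baryon}) for $\Lambda_Q$ baryons and Eqs.~(\ref{eq:meson}) and (\ref{eq:inv}) for mesons. The nonperturbative size and phase of the amplitude cancel in the spin-summed charge asymmetry, which is given at lowest order in $\alpha_s$ by Eq.~(\ref{eq:closed}). The expansion does not cover the resonance region near threshold, where the rates are highest, and for the proton a nonperturbative input is still required.

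\end{document}
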